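\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{fact}[lemma]{Fact}

\DeclareMathOperator{\Jac}{Jac}
\newcommand*{\A}{\mathbb{A}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\seq}{\subseteq}
\newcommand*{\wt}{\widetilde}
\newcommand*{\al}{\alpha}
\newcommand*{\be}{\beta}
\newcommand*{\ga}{\gamma}
\newcommand*{\la}{\lambda}
\newcommand*{\ka}{\kappa}
\newcommand*{\dexp}{2^{2^{O(n)}}}
\newcommand*{\Cl}{\mathsf{A}_2}
\renewcommand*{\phi}{\varphi}

\begin{document}

\title[The complexity of the theory of modules]{On the complexity of the theory of modules over the ring of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

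\begin{abstract}
We prove that the theory of all modules over the ring of algebraic integers is polynomial time equivalent to Presburger arithmetic. The upper bound, doubly exponential alternating time, holds over every infinite Pr\"ufer domain, relative to the relations on the ring which govern decidability.
\end{abstract}

\maketitle

\section{Introduction}

L'Innocente, Toffalori and Puninski \cite{LTP} showed that the theory of modules over the ring $\A$ of algebraic integers is decidable. The aim of this paper is to find out how hard it is. Their theorem covers effectively given B\'ezout domains of Krull dimension one with infinite residue fields and dense value groups. Our method needs none of these restrictions, and gives the following (Theorem~\ref{main}). A single procedure decides, for any infinite Pr\"ufer domain $R$, countable or not, whether a sentence of length $n$ holds in all $R$-modules. It first makes $\dexp$ deterministic steps, using the arithmetic of $R$ and three relations on $R$. It then runs for alternating time $\dexp$, with $O(n)$ alternations, without consulting $R$ again.

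Both bounds are of the right order. Over $\A$ the first stage can be carried out by a Turing machine in doubly exponential time, and the theory of $\A$-modules turns out to be complete for doubly exponential time with polynomially many alternations (Theorem~\ref{alg}). By Berman \cite{Ber} this is exactly the complexity of Presburger arithmetic. The same holds for the other main example of \cite{LTP}, the integral closure of $\F_p[t]$ in the algebraic closure of $\F_p(t)$, and for the ring of integers of each number field. Furthermore, a deterministic procedure which works for all Pr\"ufer domains has to put doubly exponentially many questions to the ring (Proposition~\ref{queries}).

The three relations come from the work which followed \cite{LTP}. Decidability was studied over Pr\"ufer domains with infinite residue fields in \cite{GLPT}, and with dense value groups in \cite{GLT}. Finally Gregory \cite{Gre} proved that the theory of modules over a recursive Pr\"ufer domain is decidable if and only if three sets $\mathrm{DPR}(R)$, $\mathrm{EPP}(R)$ and $X(R)$ are recursive. Our relations are versions of these sets. Thus the criterion for decidability is hers, and what we add to it are the bounds.

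These proofs give no estimate of the running time. They begin with the Baur--Monk theorem, whose usual proof passes to a disjunctive normal form at each quantifier, and we know of no earlier elementary bound even for $\A$. For abelian groups Lo \cite{Lo} gave a procedure which uses doubly exponential space; Theorem~\ref{alg} sharpens this to a completeness result.

Our proof has three parts. By a theorem of Ziegler it is enough to look at direct sums of uniserial modules, and in a uniserial module the elimination of a quantifier only squares the number of relevant pp-formulae. Next we show that the minors of these formulae can be ordered by valuations in only doubly exponentially many ways. Finally, for each such order, we list the possible invariants of a uniserial module.

Several ideas are borrowed. The treatment of direct sums is in the style of Feferman--Vaught and Ferrante--Rackoff \cite{FeR}. The count of orders adapts the argument of R\'onyai, Babai and Ganapathy \cite{RBG} for zero patterns; over a fixed valued field and for fixed degrees a sharp count is due to Basu and Patel \cite{BP}. Uniserial modules with finite invariants were analyzed in \cite{Gre}. The lower bound uses the short formulae and the Chinese remainder coding of Fischer and Rabin \cite{FR}; for the integers without order the corresponding hardness result is in \cite{CHHM}.

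\section{Valuation domains}

Rings are commutative and modules are right modules. Domains are assumed to be infinite, which excludes only finite fields. We follow \cite{Pre} for the model theory of modules and \cite{FS} for valuation domains. If $L'\seq L$ are abelian groups, then $[L:L']$ is the index, a positive integer or $\infty$, and $[L':L]$ is its reciprocal, with $1/\infty=0$.

Let $V$ be a valuation domain with valuation $v$ and field of fractions $Q$. The $V$-submodules of $Q$ form a chain. For such a submodule $L$ the set $L^\#=\{r\in V\mid Lr\neq L\}\cup\{0\}$ is a prime ideal, see \cite[Sect.~II.4]{FS}. A proper ideal $H$ is contained in $H^\#$. If $P$ is a prime ideal, then $PV_P=P$ and $(V_P)^\#=P^\#=P$.

\begin{lemma}\label{finite}
1) Let $L'\subsetneq L$ be submodules of $Q$ with $L/L'$ finite. Then $L$ is cyclic and $L^\#=L'^\#=\Jac(V)$. If $L'=Lt$, then $\Jac(V)$ is principal.

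2) If $L^\#=\Jac(V)=\pi V\neq 0$, then $L$ is cyclic.
\end{lemma}
\begin{proof}
1) The finite uniserial module $L/L'$ is cyclic, and a lift of its generator generates $L$. So we may assume that $L=V$ and that $L'=H$ is a proper ideal of finite index. Then $V/H^\#$ is a finite domain, hence a field. If $H=tV$, then $\Jac(V)$ is finitely generated, hence principal.

2) Any element of $L\setminus L\pi$ generates $L$.
\end{proof}

We need to know which scalars occur when a pp-formula is diagonalized. Let $R\seq V$ be a subring with field of fractions $Q$, and let $\psi(x)\doteq\exists\,\bar y\,(xb+\bar yA=0)$, where $b$ is a row and $A$ is a matrix over $R$. The \emph{minors of $\psi$} are $1$ and the minors of the matrix $\binom{b}{A}$. Let $S$ be the set of quotients of two nonzero minors of $\psi$.

\begin{lemma}\label{gauss}
Knowing which minors vanish and which elements of $S$ lie in $V$, one can find, in time polynomial in the number of minors, elements $s_j\in S\cup\{0\}$ and $s'_j\in S$ with the following property. If $J\seq I$ are $R[S\cap V]$-submodules of a $Q$-vector space, then
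$$
\psi(I/J)=\Big(I\cap\bigcap\nolimits_j(Is_j+Js'_j)\Big)\big/J\,.
$$
\end{lemma}
\begin{proof}
If $A\neq 0$, choose an entry $c$ of least value, say the coefficient of $y_1$ in the first equation. Subtract multiples of this equation to remove $y_1$ from the others, and change the variable $y_1$ to remove $y_2,y_3,\dots$ from the first. This splits off a conjunct $c\mid xd$. Repeat with the remaining equations; when no bound variables are left in them, they read $0\mid xd$.

At each stage an entry of the remaining matrix is, up to sign, the minor on its own row and column together with those of the earlier pivots, divided by the minor on the rows and columns of the earlier pivots. So the nonzero entries of one stage, and their quotients, lie in $\pm S$. In particular all multipliers lie in $R[S\cap V]$, and over this ring $\psi$ is equivalent to the resulting conjunction. Omit the conjuncts with $d=0$. Each of the others defines in $I/J$ the image of $I\cap(Icd^{-1}+Jd^{-1})$.
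\end{proof}

Let $F$ be a finite subset of $\Z[t_1,\dots,t_m]$ and $\bar r\in V^m$. The \emph{pattern} of $F$ at $\bar r$ consists of the \emph{support} $\{f\in F\mid f(\bar r)\neq 0\}$ and the total preorder $v(f(\bar r))\leq v(g(\bar r))$ on it. The \emph{norm} of a polynomial is the sum of the absolute values of its coefficients.

\begin{lemma}\label{count}
Let $s\geq 2$, and suppose that $F$ has at most $s$ elements, each of degree at most $s$ and norm at most $2^s$. As $V$ ranges over all valuation domains and $\bar r$ over $V^m$, at most $s^{O(m+1)}$ patterns of $F$ occur.
\end{lemma}
\begin{proof}
For a pattern $\rho$ let $G_\rho$ be the product of the elements of its support and of one more factor for each two-element subset $\{f,g\}$ of the support. This factor is $f^2$ if $f$ is strictly below $g$, and $fg$ if $f$ and $g$ are equivalent.

Suppose that $\rho$ occurs at $\bar r$. If the support of $\rho'$ is not contained in that of $\rho$, then $G_{\rho'}(\bar r)=0\neq G_\rho(\bar r)$. If the supports are equal, then $v(G_{\rho'}(\bar r))\geq v(G_\rho(\bar r))$ factor by factor, with equality only if every strict inequality of $\rho$ is a strict inequality of $\rho'$. List the patterns which occur by decreasing size of the support and, for supports of the same size, by increasing number of strict inequalities. Then $v(G_{\rho'}(\bar r))>v(G_\rho(\bar r))$ for every $\rho'$ preceding $\rho$. Hence $G_\rho$ is not a $\Z$-linear combination of its predecessors.

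Each $G_\rho$ has degree at most $s^3$ and norm at most $2^{s^3}$. We have therefore obtained a strictly increasing chain of lattices in $\Z^d$, where $d=(s^3+1)^m$, generated by vectors of length at most $2^{s^3}$. By Hadamard's inequality the covolume of each of them in its real span lies between $1$ and $2^{ds^3}$. At each step either the rank grows or the covolume is at least halved. So there are at most $d(ds^3+1)$ patterns.
\end{proof}

\section{Chains of pp-subgroups}\label{S-chain}

In this section $R$ is any ring, and $T_R$ is the theory of all $R$-modules. Sentences are built from equations by $\wedge,\vee,\neg,\to$ and quantifiers. When measuring length, each variable and each scalar counts as one symbol.

Fix a sentence $\sigma$ of length $n$ and put it in prenex form, with the variables $x_1,\dots,x_k$ quantified in this order, $k\leq n$. Let $\Phi_k$ consist of its equations and of $0=0$, and define
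$$
\Phi_{i-1}=\{\exists\, x_i\,(\phi\wedge\phi')\mid\phi,\phi'\in\Phi_i\}\,.
$$
So $\Phi_i$ is a set of pp-formulae in $x_1,\dots,x_i$, one of which is always true. It has fewer than
$$
B=(n+2)^{2^n}
$$
elements. Each of them has at most $2^n$ equations and $2^n$ bound variables, and its coefficients are integer polynomials, of degree and norm at most $n$, in the scalars of $\sigma$. The \emph{type} of an $i$-tuple in a module is the set of formulae in $\Phi_i$ which it satisfies. The empty tuple has type $\Phi_0$.

Let $\Psi$ be the set of formulae $\phi(0,\dots,0,x)$, where $\phi\in\Phi_i$ and $i\geq 1$. Call a module $N$ \emph{linear} if the subgroups $\psi(N)$, $\psi\in\Psi$, form a chain. The \emph{table} of $N$ lists the numbers $\min(B,[\psi(N):\psi(N)\cap\psi'(N)])$ for $\psi,\psi'\in\Psi$.

\begin{lemma}\label{step}
Let $N$ be linear and $\bar a\in N^{i-1}$. The tuples $(\bar a,b)$, $b\in N$, have fewer than $B$ types, and these can be computed from the type of $\bar a$ and the table of $N$ in time polynomial in $B$.
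\end{lemma}
\begin{proof}
For $\phi\in\Phi_i$ the set $\phi(\bar a,N)$ is empty or a coset of $\phi(\bar 0,N)$. The type of $\bar a$ tells which pairs of these sets meet. If two of them meet, then the one with the smaller subgroup is contained in the other. So the nonempty ones form a tree under inclusion, with root $N$, and we can compute this tree. The type of $(\bar a,b)$ is determined by the least node containing $b$. It remains to decide whether a node $Y$ is covered by its children, which are disjoint and fewer than $B$.

Let $G_0\supsetneq G_1\supsetneq\dots\supsetneq G_l$ be the subgroups belonging to $Y$ and its children. Suppose that $[G_{j-1}:G_j]\geq B$ for some $j$. Take a child belonging to $G_j$ and the coset of $G_{j-1}$ containing it. Each child meeting this coset lies within a single coset of $G_j$, hence $Y$ is not covered. Otherwise the table gives all the indices $[G_0:G_j]$ exactly. If $r_j$ children belong to $G_j$, then $Y$ is covered if and only if $\sum_j r_j/[G_0:G_j]=1$.
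\end{proof}

\begin{prop}\label{game}
Given a list $\mathcal L$ of tables of linear modules, an alternating machine decides whether $\sigma$ holds in some finite direct sum of linear modules with tables in $\mathcal L$. It runs in time polynomial in $|\mathcal L|$ and $B^n$, with $O(n)$ alternations.
\end{prop}
\begin{proof}
Define the \emph{position} of an $i$-tuple in $N_1\oplus\dots\oplus N_h$ to be the multiset of pairs (table of $N_j$, type of the $j$th component). By Lemma~\ref{step} we can pass to the positions of all extensions of this tuple by one element, choosing a successor for each pair independently. The position of a $k$-tuple tells which equations of $\sigma$ it satisfies, namely those lying in all its types. Thus, once the tables of the summands are guessed, $\sigma$ is evaluated by one existential or universal move for each quantifier.

To bound $h$, call two positions of $i$-tuples \emph{similar} if each pair has the same multiplicity in both, or multiplicity at least $B^{k-i}$ in both. A move from one of them can be matched by a move from the other so that the results are similar. Indeed, if a pair has multiplicity at least $B^{k-i}$, then one of its successors is chosen at least $B^{k-i-1}$ times. Copy the multiplicities of the other successors, cut off at $B^{k-i-1}$, and give the rest to this one. Similar positions of $k$-tuples satisfy the same equations. Hence it suffices to use each table at most $B^k$ times.
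\end{proof}

\section{Pr\"ufer domains}

Let $R$ be a Pr\"ufer domain with field of fractions $Q$, so that each localization $R_P$ at a prime ideal is a valuation domain. A \emph{standard module} is a quotient $I/J$, where $J\subsetneq I\seq Q$ are submodules over such a localization. We use two known results, both recalled in \cite[Sect.~2]{Gre}. The first follows from Ziegler's description \cite{Zie} of the indecomposable pure injective modules over a valuation domain, and the second is due to Tuganbaev.

\begin{fact}\label{ziegler}
A sentence which holds in some $R$-module holds in a finite direct sum of standard modules.
\end{fact}

\begin{fact}\label{tug}
For all $a,b\in R$ there are $z,r,s\in R$ such that $az=br$ and $b(1-z)=as$.
\end{fact}

Here are the three relations. In them $a,b,c,d,e,u,w,\ga\in R$ with $e\neq 0$, while $m,h$ are positive integers. The index $i$ runs over a finite, possibly empty, set, repetitions are allowed, and $V_i=R_{P_i}$.

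\smallskip
1) There are comparable prime ideals $P,P'$ with $a\notin P$, $b\in P$, $c\notin P'$, $d\in P'$.

2) There are prime ideals $P_i$ and ideals $H_i$ of $V_i$ with $\ga\notin P_i$, $u\in H_i$, $\prod_i|V_i/H_i|=m$ and $\prod_i|V_i/eV_i|=h$.

3) There are prime ideals $P'_i\seq P_i$ with $\ga\notin P_i$, $u\in P'_i$, $we\notin P'_i$ and $\prod_i|V_i/eV_i|=h$.
\smallskip

The first is the complement of the set $\mathrm{DPR}(R)$ of \cite{GLPT}. The other two are modelled on $\mathrm{EPP}(R)$ and $X(R)$ of \cite{Gre}, and are trivial when all residue fields are infinite. We check that any decision procedure for $T_R$ decides these relations in the form given here.

\begin{lemma}\label{necessary}
An instance of 1), 2) or 3) holds if and only if some module $M$ satisfies, respectively:

1) $Ma=M$, $c$ acts injectively, and $\ker d\not\seq Mb$;

2) $M\ga=M$, $Me^2u=0$, $\ker e\seq Me$, $|Me^2|=m$ and $|M/Me|=h$;

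3) $M\ga=M$, $Mu=0$, $we$ acts injectively, and $|M/Me|=h$.
\end{lemma}
\begin{proof}
If the instance holds, take $R_P/P'R_{P'}$, $\bigoplus_i V_i/e^2H_i$ or $\bigoplus_i V_i/P'_iV_i$.

Conversely, we may assume that $M$ is a finite direct sum of standard modules. A scalar is surjective on $I/J$ exactly when it is outside $I^\#$, and injective exactly when it is outside $J^\#$. In 1) take a summand in which $\ker d$ is not contained in the image of $b$, and put $P=I^\#\cap R$, $P'=J^\#\cap R$. In 2) the module $M$ is finite, so each summand has the form $V/G$ by Lemma~\ref{finite}. The condition on $\ker e$ gives $G=e^2H$ for an ideal $H$, and these ideals are as required. In 3) discard the summands on which $e$ is surjective. By Lemma~\ref{finite} the others have the form $V/G$, with $u\in G\seq G^\#$ and $we\notin G^\#$. In particular $G\seq eV$, and the primes $G^\#\cap R$ serve as the $P'_i$.
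\end{proof}

An \emph{algorithm over $R$} is a deterministic algorithm with additional registers for elements of $R$. In one step it may add, subtract or multiply two of them, request some $z,r,s$ as in Fact~\ref{tug}, or ask whether an instance of 1)--3) holds. This includes a test for zero, because $a\neq 0$ is the instance $(a,0,1,0)$ of 1). No enumeration of $R$ is assumed. If $R$ is recursive, then $z,r,s$ can be found by search.

\begin{lemma}\label{denom}
Given a finite set $C\seq Q$ of fractions, an algorithm over $R$ finds in polynomially many steps elements $\ga_j\in R$ with $\ga_jC\seq R$, and all the products $\ga_jt$, $t\in C$, such that $C\seq R_P$ if and only if some $\ga_j\notin P$.
\end{lemma}
\begin{proof}
For $t=b/a\in C$ take $z,r,s$ as in Fact~\ref{tug} and put $f_t=(1-z)+rX\in R[X]$. Then $tf_t=s+zX$. Let the $\ga_j$ be the coefficients of $\prod_t f_t$. Replacing one factor by $tf_t$ we obtain the elements $\ga_jt\in R$, so $\ga_j\notin P$ implies $C\seq R_P$. If $t\in R_P$, then $f_t$ is nonzero modulo $P$, since $r\in P$ forces $z=tr\in P$. As $(R/P)[X]$ is a domain, the converse follows.
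\end{proof}

This lets us ask 1)--3) \emph{over $C$}. By this we mean that all primes involved must satisfy $C\seq R_P$, the parameter $\ga$ is dropped, the other scalars are taken from $C\cup\{0,1\}$, and membership in $P$ is read in $R_P$. For each $j$ we multiply these scalars by $\ga_j^2$, put $\ga=\ga_j$ and ask the original question. The \emph{test succeeds} if one of the answers is positive. All we will use about these tests is the following.

\smallskip
$(*)$ If a test succeeds, then primes as required exist. Test 1) succeeds whenever they exist, and tests 2) and 3) succeed whenever they exist with a single index $i$.
\smallskip

We return to the sentence $\sigma$ of Section~\ref{S-chain}. Let $S_j$ be the set of quotients of two products of $j$ nonzero minors of formulae in $\Psi$. For $j\leq 8$ it has at most $\dexp$ elements. The \emph{cone} of a prime $P$, and of a standard module over $R_P$, is the set $S_8\cap R_P$.

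\begin{lemma}\label{cones}
An algorithm over $R$ lists all cones in $\dexp$ steps.
\end{lemma}
\begin{proof}
A cone is determined by the preorder which divisibility in $R_P$ induces on the nonzero products of eight minors. These products are values of integer polynomials in at most $n$ scalars, and Lemma~\ref{count} applies with $s=\dexp$. So on any set of such products the primes induce at most $\dexp$ preorders. Add the products one at a time. Insert the new one in every possible way into each preorder found so far, and keep the results which are induced by a prime.

To test a preorder, let $C$ consist of the quotients $g/f$ with $f$ below or equivalent to $g$, and let $u_1,u_2,\dots$ be those with $f$ strictly below $g$. We need a prime $P$ with $C\seq R_P$ and all $u_i\in PR_P$. If there are no $u_i$, then $P=0$ will do. Otherwise one of the $u_i$ would divide the others in $R_P$. So for each $i$ we adjoin the quotients $u_j/u_i$ to $C$ and use test 1) to ask for $u_i\in PR_P$.
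\end{proof}

Fix a cone $C$. For $s,t\in S_4$ write $s\leq t$ if $t/s\in C$; this is a total preorder. Put $U=S_4\cap C$. By a \emph{segment} we mean an upward closed subset of $U$ not containing $1$. If $C\seq R_P$, then $U_P=U\cap PR_P$ is a segment. The condition $U_P=Z$ can be imposed in tests 1) and 3): it says that a least element of $Z$ lies in $PR_P$ and a greatest element of $U\setminus Z$ does not. Here, and below, $0$ is used in place of the least element of the empty segment.

A \emph{pair} $(I,J)$ consists of $R[C]$-submodules of a $Q$-vector space such that $It$ and $J$ are comparable for each $t\in S_2$. Its \emph{profile} consists of the functions
$$
\al(t)=[I:It],\quad\be(t)=[J:Jt]\quad(t\in U),\qquad\la(t)=[It:J]\quad(t\in S_2).
$$
We \emph{truncate} a profile by replacing values above $B$ by $B$ and values below $1/B$ by $1/B$. A direct sum of pairs is a pair provided that no $t$ has $\la(t)>1$ in one summand and $\la(t)<1$ in another, and then the profiles multiply.

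For a pair the modules $Is$ and $Js$, $s\in S_1$, form a chain, and the profile gives the indices between them. If $\la(1)\geq 1$, then $J\seq I$. In this case Lemma~\ref{gauss} shows that $I/J$ is linear and that its table can be computed from $C$ and the truncated profile. This applies to every standard module with cone $C$.

Say that $a\in S_2$ \emph{has a $Z$-gap} if $t/a\in Z$ for all $t>a$ in $S_2$.

\begin{lemma}\label{twoprimes}
Let $P\neq P'$ be comparable primes whose localizations contain $C$, and let $a$ have a $(U_P\cap U_{P'})$-gap. For the pair $(R_P,aP'R_{P'})$ we have $\al>1$ exactly on $U_P$ and $\be>1$ exactly on $U_{P'}$. Furthermore $\la(t)=\infty$ if $t\leq a$, and $\la(t)=0$ if $t>a$.
\end{lemma}
\begin{proof}
Call this pair $(I,J)$, and let $V$ be the localization at the larger prime. Then $I^\#=PV$ and $J^\#=P'V$, which gives the first claim. Since these differ, Lemma~\ref{finite} shows that $\la$ takes only the values $0$ and $\infty$. If $t\leq a$, then $a\in It\setminus J$. If $t>a$ and $P_0$ is the smaller prime, then $It/a\seq P_0R_{P_0}\seq P'R_{P'}$, so $It\seq J$.
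\end{proof}

The next proposition is the core of the argument. We do not try to recognize the profiles of standard modules exactly: it does no harm to accept a profile which is realized only by a direct sum.

\begin{prop}\label{profiles}
An algorithm over $R$ computes in $\dexp$ steps a list of truncated profiles of pairs which includes those of all standard modules with cone $C$.
\end{prop}
\begin{proof}
We describe four families of candidates, each with a condition for acceptance, and show that an accepted candidate is the truncated profile of a pair. Below $Z,Z'$ range over segments and $a$ over $S_2$. Let $\chi_Z$ equal $B$ on $Z$ and $1$ on $U\setminus Z$. Let $\la_a(t)$ equal $B$ for $t\leq a$ and $1/B$ for $t>a$.

\smallskip
\emph{Family I}: $(\al,\be,\la)=(\chi_Z,\chi_{Z'},\la_a)$. Accept if $a$ has a $(Z\cap Z')$-gap and test 1) over $C$ gives comparable primes with $U_P=Z$ and $U_{P'}=Z'$.

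If $P\neq P'$, take $B$ copies of the pair in Lemma~\ref{twoprimes}. If $P=P'$, let $a'$ be a least element of $S_2$ strictly above $a$, or $0$ if there is none. Then $a'R_P\subsetneq aR_P$, and we take $B$ copies of $(R_P,aR_P)\oplus(R_P,a'R_P)$.

\smallskip
\emph{Family II}: $\al=\be=\chi_Z$, and $\la(t)$ equals $1/B$ if $t/a\in Z$, equals $B$ if $a/t\in Z$, and equals $\mu$ otherwise. Here $\mu$ is $m$ or $1/m$ for a positive integer $m<B$. Accept if $Z=U_P$ for some $P$, and test 2) succeeds over $C\cup(U\setminus Z)^{-1}$ for this $m$, with $e=1$, $h=1$ and $u$ least in $Z$.

Take the pairs $(V_i,aH_i)$ if $\mu=m$, and $(H_i,aV_i)$ otherwise. The elements of $U\setminus Z$ are units of $V_i$, and those of $Z$ lie in $H_i$. So the sum of these pairs has $\al=\be=1$ outside $Z$, and in the three cases above $\la(t)\leq 1$, $\la(t)\geq 1$ and $\la(t)=\mu$. It remains to add $B$ copies of $(R_P,aR_P)$.

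\smallskip
The other two families depend on further data. Put $\ell=\lceil\log_2B\rceil$. Choose an integer $q$ with $2\leq q<B^2$, and a nondecreasing function $\ka\colon U\to\{0,\dots,4\ell\}$ with $\ka(1)=0$ which takes some value strictly between $0$ and $2\ell$. Let $\ka(t_1),\dots,\ka(t_r)$ be its distinct values strictly between $0$ and $4\ell$, and let $g<2\ell$ be their greatest common divisor. Write $g=\sum_j n_j\ka(t_j)$; reducing $n_2,\dots,n_r$ modulo $\ka(t_1)$, we may assume that $|n_j|\leq(4\ell)^3$. Put $e=\prod_j t_j^{n_j}$. Let $C'$ consist of $C$, $e$, the elements $te^{-\lfloor\ka(t)/g\rfloor}$ for $t\in U$, and the inverses of those with $\ka(t)<4\ell$.

Suppose that $C'\seq V_i$ for all $i$ and $\prod_i|V_i/eV_i|=q^g$. For $t\in U$ and $j=\lfloor\ka(t)/g\rfloor$ we then have, for all $i$,
$$
\begin{array}{lll}
tV_i=e^jV_i, & gj=\ka(t), & \text{if }\ka(t)<4\ell,\\[1mm]
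tV_i\seq e^jV_i, & gj>2\ell, & \text{if }\ka(t)=4\ell.
\end{array}\leqno(1)
$$
Since $q^\ell\geq B$, the numbers $\prod_i|V_i/tV_i|$ and $q^{\ka(t)}$ have the same truncation.

\smallskip
\emph{Family III}: the truncations of $\al=\be=q^\ka$, with $\la(t)=q^{d-\ka(t/a)}$ for $t\geq a$ and $\la(t)=q^{d+\ka(a/t)}$ for $t\leq a$. Here $d$ is an integer with $|d|\leq\ell$. Write $d=gf+d'$ with $0\leq d'<g$. Accept if test 2) succeeds over $C'$ for this $e$, with $u=e$, $m=q^{d'}$ and $h=q^g$.

Take $I=\bigoplus_iV_i$ and $J=\bigoplus_iae^fH_i$. The ideals $H_i$ are principal, because they contain $e$ and $V_i/eV_i$ is finite. So $\al$ and $\be$ are as required. Since $eV_i\seq H_i\seq V_i$, for every integer $j$ the module $Iae^j$ is comparable with $J$, and $[Iae^j:J]=q^{d-gj}$. Applying (1) to $t/a$ or $a/t$, and using $|d|\leq\ell$, we see that $It$ is comparable with $J$ and that $\la(t)$ has the required truncation.

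\smallskip
\emph{Family IV}: one of $\al,\be$ is the truncation of $q^\ka$, the other is $\chi_Z$, and $\la=\la_a$. Accept if $a$ has a $Z$-gap and test 3) succeeds over $C'$ for this $e$, with $h=q^g$ and the condition $U_{P'_i}=Z$.

Discard those $i$ for which $e$ is a unit of $V_i$. Some remain, and for them $P'_i\subsetneq P_i$ and $P_iV_i$ is principal. Take the sum of the pairs given by Lemma~\ref{twoprimes} for $(P_i,P'_i)$, or the sum of those for $(P'_i,P_i)$. The members attached to $P_i$ are cyclic over $V_i$ and yield $q^\ka$. By Lemma~\ref{finite} those attached to $P'_i$ have infinite indices on $Z$, so they yield $\chi_Z$.

\smallskip
There are at most $(|U|+1)^{4\ell}$ functions $\ka$, and $\ell=2^{O(n)}$. So all candidates are examined in $\dexp$ steps. Now let $I/J$ be a standard module over $V$ with cone $C$, and let $(\al,\be,\la)$ be its profile. We show, using $(*)$, that its truncation is accepted. Put $P=I^\#\cap R$ and $P'=J^\#\cap R$. Then $\al>1$ exactly on $U_P$, and $\be>1$ exactly on $U_{P'}$. The function $\la$ is nonincreasing and $\la(1)>1$.

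Note that if $\la$ takes no value strictly between $1/B$ and $B$, then its truncation is $\la_a$ for some $a$, and this $a$ has a $(U_P\cap U_{P'})$-gap. Indeed, if $t>a$ and $t/a$ lies outside $U_P$ or outside $U_{P'}$, then $\la(t)=\la(a)$, which is impossible.

\emph{Case 1}: $\al$ and $\be$ take no value strictly between $1$ and $B^2$. If $\la$ is as in the previous paragraph, we are in Family I. Otherwise $\la(a)$ is $m$ or $1/m$ for some $a$ and some $m<B$. Then $P=P'$, trivially if $m=1$ and by Lemma~\ref{finite} if $m>1$. Since $\al\geq B^2$ on $Z=U_P$, the truncated profile belongs to Family II. If $m=1$, the test succeeds with the ideal $R_P$ of $R_P$. If $m>1$, then $V=R_P$, the larger of $Ia$ and $J$ is cyclic, and its quotient by the smaller is some $V/H$ of size $m$. For $u\in Z$ the size of $V/uV$ is $\al(u)$ or $\be(u)$, hence exceeds $m$. So $u\in H$, and the test succeeds.

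\emph{Case 2}: $\al$ or $\be$ takes a value strictly between $1$ and $B^2$. By Lemma~\ref{finite}, $\Jac(V)=\pi V$ equals $I^\#$ or $J^\#$. Let $q=|V/\pi V|$, and let $\ka(t)$ be the minimum of $4\ell$ and the length of $V/tV$. These data are of the kind chosen above, and $eV=\pi^gV$, $C'\seq V$.

If $P\neq P'$, then by Lemma~\ref{finite} one of $I,J$ is cyclic, the indices of the other are $1$ or $\infty$, and $\la$ takes only the values $0$ and $\infty$. The smaller of $I^\#,J^\#$ does not contain $e$, so the profile is accepted in Family IV.

If $P=P'$, then both modules are cyclic, and we may assume that $I=V$ and $J=bV$. We may also assume that $b=a\pi^d$ with $a\in S_2$ and $|d|\leq\ell$. Indeed, suppose that $bV$ has no such generator, and let $a$ be greatest in $S_2$ with $b\in aV$. Then $\la$ truncates to $\la_a$, both before and after $b$ is replaced by $a\pi^\ell$. So the profile belongs to Family III, and the test succeeds with $H=\pi^{d'}V$.
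\end{proof}

Putting the pieces together we obtain the main theorem.

\begin{theorem}\label{main}
There are a constant $c$ and two programs with the following property. Let $R$ be any infinite Pr\"ufer domain, and let $\sigma$ be a sentence of length $n$ in the language of $R$-modules. The first program, run as an algorithm over $R$ on input $\sigma$, produces a binary string in at most $2^{2^{cn}}$ steps. The second is an alternating Turing machine which decides from this string whether $\sigma\in T_R$, in time $2^{2^{cn}}$ and with at most $cn$ alternations.
\end{theorem}
\begin{proof}
Apply the preceding constructions to $\neg\sigma$. The first program lists the cones by Lemma~\ref{cones}, and for each cone the truncated profiles of Proposition~\ref{profiles}. It discards those with $\la(1)<1$ and converts the rest into tables. Its output is the resulting list $\mathcal L$, together with the prenex form of $\neg\sigma$ in which the scalars are left as symbols.

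Every member of $\mathcal L$ is the table of a linear $R$-module, and every standard module is linear with its table in $\mathcal L$. By Fact~\ref{ziegler}, $\neg\sigma$ has a model if and only if it holds in a finite direct sum of linear modules with tables in $\mathcal L$. The second program is the dual of the machine in Proposition~\ref{game}.
\end{proof}

For a recursive Pr\"ufer domain this, with Lemma~\ref{necessary}, gives back Gregory's criterion in the following form: $T_R$ is decidable if and only if 1)--3) are recursive. If the residue fields are infinite, as in \cite{LTP} or for the ring of entire functions, then only 1) is needed.

\section{Algebraic integers}

Let $\Cl$ denote the class of problems decided by alternating Turing machines in time $2^{2^{n^{O(1)}}}$ with $n^{O(1)}$ alternations. It is closed under complements, and Presburger arithmetic is complete for it under polynomial time many-one reductions \cite{Ber}. (Berman counts linearly many alternations; the difference disappears by padding.)

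We start with the lower bounds. Let $A=\Z$ and $\theta=2$, or $A=\F_p[t]$ and $\theta=t$. In the first case let $A_j=\{0,1,\dots,2^{2^j}-1\}$, and in the second let $A_j$ consist of the polynomials of degree less than $2^j$. Then $A_{j+1}=A_j+\theta^{2^j}A_j$ and $|A_{j+1}|=|A_j|^2$.

\begin{lemma}\label{short}
For tuples of a fixed length there are formulae $\mu_j(\bar x,\bar y)$ of length $O(j)$, computable in time polynomial in $j$, which say in every $A$-module that $\bar y=\bar xc$ for some $c\in A_j$.
\end{lemma}
\begin{proof}
It suffices to construct $\nu_j(\bar x,\bar y,\bar z)$ which says this and also $\bar z=\bar x\theta^{2^j}$. For $j=0$ take a finite disjunction. For $\nu_{j+1}$ take
$$
\exists\,\bar y',\bar y'',\bar w\ \big(\bar y=\bar y'+\bar y''\wedge\nu_j(\bar x,\bar y',\bar w)\wedge\nu_j(\bar w,\bar y'',\bar z)\big).
$$
As in \cite{FR}, replace the two occurrences of $\nu_j$ by one, saying that every triple equal to $(\bar x,\bar y',\bar w)$ or to $(\bar w,\bar y'',\bar z)$ satisfies $\nu_j$.
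\end{proof}

\begin{prop}\label{hard}
Let $R$ be a ring containing $A$ in which no irreducible element of $A$ is a unit. Then $T_R$ is $\Cl$-hard.
\end{prop}
\begin{proof}
Take a one-tape machine witnessing that some problem is in $\Cl$, and an input $w$. Choose a large $j$, polynomial in $|w|$, such that the machine stops in fewer than $2^{2^j}$ steps. The usual coding of computations by relations \cite{Fag} gives in polynomial time a second order sentence $\Theta$ in the language of equality, with binary relation variables, such that a finite set $Y$ of size at least $2^{2^j}$ satisfies $\Theta$ if and only if $w$ is accepted. Namely, $\Theta$ chooses a linear order on $Y$ and uses $Y^2$ as a grid of times and tape cells. Each maximal stretch of existential or universal steps is described by a bounded number of relations, which are quantified accordingly.

For an element $u$ of a module $M$ put $Y=uA_j$. Say that a triple $(x_0,x_1,x_2)$ \emph{codes} the set of those $(y_1,y_2)\in Y^2$ for which some $d\in A_{j+2}$ kills a nonzero element of $M$ and divides $x_0$, $x_1-y_1$ and $x_2-y_2$. By Lemma~\ref{short}, applied to single elements and to quadruples, both notions are defined by formulae of length $O(j)$. Let $\sigma$ say that there is $u$ such that:

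a) $\theta$ acts injectively, and $u+y\theta\neq 0$ for all $y\in Y$;

b) the empty set is coded, and adding an element of $Y^2$ to a coded set gives a coded set;

c) $\Theta$ holds in $Y$ when its relation variables range over coded sets.

The difference of two distinct elements of $A_j$ is, up to a unit of $A$, of the form $\theta^i(1+\theta c)$ with $c\in A_j$. So a) implies $|Y|=|A_j|$. Since $Y$ is finite, b) says that all subsets of $Y^2$ are coded. Thus if $\sigma$ has a model, then $w$ is accepted. For the converse it suffices to satisfy a) and b).

By Chebyshev's estimate, or by the count of irreducible polynomials, the number of pairwise nonassociate irreducible elements of $A_{j+2}$ is at least a constant multiple of $|A_j|^4/2^j$. Since $|A_{j+1}|=|A_j|^2$, for large $j$ we can choose pairwise nonassociate irreducibles $\pi_c\in A_{j+2}\setminus A_{j+1}$, one for each $c\in A_j\times A_j$. Put $M=\bigoplus_cR/\pi_cR$ and $u=(1,\dots,1)$. All summands are nonzero, and every nonzero element of $A_{j+1}$ acts invertibly on $M$. This gives a).

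An element $d\in A$ kills a nonzero element of $M$ if and only if some $\pi_c$ divides it, and $M\pi_c$ consists of the elements whose $c$-component is zero. So $(y_1,y_2)$ lies in the set coded by $(x_0,x_1,x_2)$ if and only if, for some $c$, the $c$-components of $x_0$, $x_1-y_1$ and $x_2-y_2$ all vanish. Given $E\seq A_j\times A_j$, let the components of $x_1,x_2$ at $c=(c_1,c_2)$ be $c_1,c_2$, and let that of $x_0$ be $0$ if $c\in E$ and $1$ otherwise. This triple codes $\{(uc_1,uc_2)\mid c\in E\}$, which gives b).

Hence $\neg\sigma\in T_R$ if and only if $w$ is rejected. As $\Cl$ is closed under complements, we are done.
\end{proof}

The same formulae show that the first stage of Theorem~\ref{main} is optimal up to the value of $c$.

\begin{prop}\label{queries}
Suppose that one program, run as an algorithm over $R$, decides $T_R$ for every localization $R$ of $\Q[t]$. Then for each $j$ it asks at least $2^{2^j-1}$ instances of 1) for some such $R$ and some sentence of length $O(j)$.
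\end{prop}
\begin{proof}
Take $A=\Z$. For $Y,Y'\seq A_j$ let $R(Y,Y')$ be the localization of $\Q[t]$ whose nonzero primes are generated by the elements $t-2c$, $c\in Y$, and $t-2c-1$, $c\in Y'$. By Lemma~\ref{short} a sentence of length $O(j)$ says that, for some $c\in A_j$, each of $t-2c$ and $t-2c-1$ kills a nonzero element. Its negation holds in all $R(Y,Y')$-modules if and only if $Y\cap Y'=\emptyset$. Run the program on this negation.

Answer the requests for $z,r,s$ inside $\Q[t]$, independently of $Y$ and $Y'$. The relations 2) and 3) do not depend on $Y,Y'$, because the residue fields are infinite. An instance of 1) is the disjunction of a condition on $Y$ and a condition on $Y'$; record the truth values of both. Suppose that the runs for $(Y,A_j\setminus Y)$ and $(Y_1,A_j\setminus Y_1)$ have the same record. Then so do the runs for $(Y,A_j\setminus Y_1)$ and $(Y_1,A_j\setminus Y)$. All four give the same answer, which forces $Y=Y_1$. So there are at least $2^{|A_j|}$ records. They are leaves of a tree with branching at most $4$, hence one has length at least $|A_j|/2$.
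\end{proof}

Let $\wt A$ be the integral closure of $A$ in the algebraic closure of its field of fractions, so that $\wt\Z=\A$. To measure complexity on a Turing machine we have to write down the scalars. As in \cite{LTP}, an algebraic integer is given by its minimal polynomial and an approximation separating it from the other roots. For $\wt{\F_p[t]}$ the input contains an irreducible polynomial over $\F_p(t)$, and the scalars are polynomials over $\F_p(t)$ in one of its roots; every finite extension of $\F_p(t)$ arises in this way. Integers are written in binary, and polynomials as full lists of coefficients.

\begin{theorem}\label{alg}
The theory of all $R$-modules is $\Cl$-complete, hence polynomial time equivalent to Presburger arithmetic, in each of the following cases:

1) $R$ is the ring $\A$ of algebraic integers;

2) $R=\wt{\F_p[t]}$;

3) $R$ is the ring of integers of a number field, for instance $R=\Z$.
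\end{theorem}
\begin{proof}
Since $R$ is integral over $A$, Proposition~\ref{hard} gives hardness. For the upper bound let $n$ be the size of the input, and call a quantity \emph{moderate} if it is at most $2^{2^{n^{O(1)}}}$. We have to carry out the first stage of Theorem~\ref{main} in moderate time. Every scalar occurring in a test is $0$ or an explicit product of powers of nonzero minors. So it suffices to find which minors vanish and to answer the tests in accordance with $(*)$.

In 1) let $K$ be the field generated by the scalars of the input; its degree is at most $2^n$. In 3) let $K$ be the given number field. In 2) the Frobenius map is an automorphism of $R$, hence preserves $T_R$. Raising the scalars to the inseparability degree of the given extension, we may assume that they lie in a separable extension $K$ of $\F_p(t)$ of degree at most $n$. In all cases standard methods (see \cite{Coh}) give an integral primitive element $\xi$ of $K$ such that its minimal polynomial, and the expressions of the scalars in terms of $\xi$, have size $2^{n^{O(1)}}$. The same bound then holds for each minor and for the discriminant $\delta$ of $\xi$.

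The integral closure $\mathcal O$ of $A$ in $K$ lies between $A[\xi]$ and $\delta^{-1}A[\xi]$. The quotient of these two modules has moderate cardinality, so we find $\mathcal O$ by testing each coset for integrality. If $f$ is a nonzero minor, then $\mathcal O/f\mathcal O$ is a principal ideal ring of moderate cardinality. Hence exhaustive search gives the maximal ideals of $\mathcal O$ containing $f$ and the valuation of $f$ at each of them.

The nonzero primes of $R$ are maximal, and they induce on $K$ exactly the valuations given by the maximal ideals of $\mathcal O$. In test 1) a prime containing no nonzero minor may be replaced by the zero ideal. So this test is answered by inspecting the valuations just found. For $R=\wt A$ all residue fields are infinite, so we let test 2) succeed only for $m=h=1$, and test 3) only for $h=1$. For $R=\mathcal O$ we also list the maximal ideals of norm less than $B^2$, and look for a solution with a single index $i$. This is again done by inspection.
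\end{proof}

In particular these theories are decidable in doubly exponential space. By the time hierarchy theorem, for each of them there is $\varepsilon>0$ such that no algorithm decides it in time $2^{2^{n^\varepsilon}}$.

\section{Conclusions}

The last section of \cite{LTP} suggests two ways to strengthen decidability. One is to decide sentences uniformly in their scalars, from finite fragments of a possibly uncountable ring. Theorem~\ref{main} does this for Pr\"ufer domains equipped with the relations 1)--3), and Proposition~\ref{queries} shows how many questions to the ring are needed. The other is to allow quantifiers over scalars. For $\A$ this cannot be done.

\begin{prop}
The theory of all two-sorted structures $(\A,M)$, where $M$ is an $\A$-module, is undecidable.
\end{prop}
\begin{proof}
Let $V$ be the localization of $\A$ at a maximal ideal containing $2$, with $v(2)=1$, and put $M=\bigoplus_{i\geq 1}V/2^{i^2}V$. For nonzero scalars, $v(b)\geq v(a)$ if and only if $Mb\seq Ma$. So $(\A,M)$ interprets the nonnegative rationals with order and addition. We claim that $v(a)$ is the square of an integer if and only if
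$$
\exists\,x\,\big(xa=0\wedge\forall\,b\,(v(b)<v(a)\to xb\notin Ma)\big).
$$
If $v(a)=0$ this is trivial, and if $v(a)=i^2>0$ take a generator of the $i$th summand. Otherwise choose $b$ such that $v(a)-v(b)$ is positive and less than the distance from $v(a)$ to the nearest square. If $xa=0$, then $b$ kills the components of $x$ with $i^2<v(a)$ and sends the others into $Ma$. This proves the claim.

Consecutive squares differ by $2i+1$, so, as in Putnam \cite{Put}, we can define $\N$, squaring and hence multiplication. A theory with a model which interprets $(\N,+,\cdot)$ without parameters is undecidable \cite{TMR}.
\end{proof}

Our bounds are optimal for the class of Pr\"ufer domains and for the rings of Theorem~\ref{alg}, but we do not determine the complexity for each individual ring. For instance the theory of modules over the ring $\mathrm{Int}(\Z)$ of integer valued polynomials is decidable by \cite{Gre}, and $\Cl$-hard by Proposition~\ref{hard}.

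\begin{ques}
Does the theory of all $\mathrm{Int}(\Z)$-modules belong to $\Cl$?
\end{ques}

Haase \cite{Haa} showed that the fragments of Presburger arithmetic with a fixed number of quantifier alternations are complete for the levels of the weak exponential hierarchy.

\begin{ques}
Is the same true for the theory of all $\A$-modules?
\end{ques}

\end{document}
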